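\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vs}{v_{\mathrm{sym}}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp delay and buffer points for the dynamic Turing instability\\ in the Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where solutions of the Swift-Hohenberg equation on the real line leave the trivial state when the control parameter increases at a slow rate $\eps$ from $-\rho<0$ through the Turing point. The equation includes a source $\eps\mu(x)$, where $\mu$ is any real trigonometric polynomial. The exit value is $\min\{\rho,v_b\}$, where the buffer point $v_b$ is the first pole of the formal slow manifold. No solution with bounded initial data, however large, leaves earlier. If $v_b<\rho$, all solutions leave at $v_b$. If $\rho<v_b$, an open and dense set of them leaves within $O(\eps)$ of $\rho$. For $\mu\equiv0$ this replaces the lower bound $\rho/\sqrt2$ of Jelbart, Hummel and Kuehn by the exact value. The delay survives for every source with a period $2\pi/d$, $d\ge2$, which disproves a conjecture of theirs. For almost every source of minimal period $2\pi$ we prove the exchange of stability which they predicted.
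\end{abstract}

\section{Introduction}

When a parameter drifts slowly through a bifurcation, solutions may stay near a state which has already become unstable. For analytic ordinary differential equations this \textit{delayed loss of stability} is well understood \cite{N87}. The exit is governed either by the memory of the entry point or by a \textit{buffer point}, which limits the delay independently of the entry point \cite{DD,N26}. At a real turning point of a scalar equation, the existence of delayed solutions is equivalent to the existence of a formal series solution without poles \cite{CRSS,FS}. For the effect of small imperfections on a dynamic pitchfork bifurcation, see \cite{EM}.

Less is known for partial differential equations. Scalar reaction-diffusion equations have been treated by comparison principles \cite{NS}, and systems with a spectral gap, including a Turing bifurcation, by center manifold reduction \cite{ADVW}. Buffer and memory curves in space-time have been computed formally and numerically in \cite{KV,GKV,AGGHS}.

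\medskip

We study the dynamic Swift-Hohenberg (SH) equation
\begin{equation}\label{eq:sh}
\partial_t u=-(1+\partial_x^2)^2u+vu-u^3+\eps\mu(x),\qquad \partial_t v=\eps,\qquad (u,v)|_{t=0}=(u^\ast,-\rho),
\end{equation}
for $x\in\R$, where $\rho>0$, $0<\eps\ll1$, and $\mu(x)=\sum_{|m|\le N}\nu_m\me^{imx}$ is real. This problem has neither a comparison principle nor a spectral gap. It was introduced by Jelbart, Hummel and Kuehn \cite{JHK}, who analysed it by combining modulation theory with geometric blow-up; see \cite{JK} for formal extensions to other equations. For small data and $\mu\equiv0$ they proved a delay up to about $v=\rho/\sqrt2$. For general $\mu$ they followed solutions up to $v=O(\eps^{1/2})$. They left open whether the delay extends to $v=\rho$ and ends there. They also conjectured that a source which breaks the symmetry $u\mapsto-u$ removes the delay and produces an exchange of stability. We know of no later improvement of their results.

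\medskip

In this article we attach a buffer point $v_b\in\{0,1,9,64,\ldots\}\cup\{\infty\}$ to every source and show that the exit value is $\min\{\rho,v_b\}$, with no restriction on the size of $u^\ast$ or $\rho$. This answers both questions. The conjecture turns out to hold for almost every source of minimal period $2\pi$, and to fail for every source of shorter period.

We do not use a modulation equation. Instead we compare all solutions with one exact periodic solution, which we construct by a Laplace transform in $v$. The main difficulty is to show that this solution stays small up to $v_b$, although unstable modes are present. As in the theory of overstable solutions \cite{CRSS,FS}, we add a control which enforces this and prove Gevrey estimates for the control. We then show that the control vanishes identically for $\re\eps\le0$, and we return to $\eps>0$ by the two-constants theorem. The comparison of solutions uses weighted energy estimates in the spirit of \cite{CE,MS}.

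\medskip

Section \ref{sec:setting} fixes notation and recalls the result of \cite{JHK}, and Section \ref{sec:main} states our results. Sections \ref{sec:formal} and \ref{sec:laplace} treat the formal slow manifold and the exact solution associated with it. The theorems are proved in Sections \ref{sec:inner}--\ref{sec:rolls}, and Section \ref{sec:summary} lists what remains open. A priori bounds are collected in Appendix \ref{app}.

\section{Setting and known results}\label{sec:setting}

Put $\A=(1+\partial_x^2)^2$ and $\lambda_m=(1-m^2)^2$, so that $\A\me^{imx}=\lambda_m\me^{imx}$. The $\lambda_m$ are the integers $0,1,9,64,\ldots$, attained at $|m|=1,0,2,3,\ldots$. Our phase space $X$ consists of the bounded, uniformly continuous real functions, with the supremum norm $\|\cdot\|$. It contains the spaces $H^\theta_{ul}$, $\theta\ge1$, used in \cite{JHK}. We write $W$ for the Banach algebra of complex $2\pi$-periodic functions with norm $\|\sum c_m\me^{imx}\|_W=\sum|c_m|$.

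Solutions of \eqref{eq:sh} are global, and smooth for $t>0$, by Lemma \ref{lem:apriori}. We write $u(v)$ for the profile at time $t=(v+\rho)/\eps$, and a dot denotes $\partial_t=\eps\partial_v$. The linear amplification factor of the critical modes is
\[
\Theta=\exp\Big(-\rho t+\frac{\eps t^2}{2}\Big)=\exp\Big(\frac{v^2-\rho^2}{2\eps}\Big).
\]
Constants $C,c>0$ may depend on $\rho$, $\mu$, an upper bound for $v$ and other fixed quantities. They do not depend on $\eps$ or $u^\ast$.

To measure patterns on the whole line we fix a Banach limit and set
\[
\langle z\rangle=\operatorname*{LIM}_{n\to\infty}\frac1{2n}\int_{-n}^nz\,dx .
\]
This is a positive linear functional with $\langle1\rangle=1$, and $\langle z'\rangle=0$ for $z\in C^1_b$. On periodic functions it is the usual average. Since $\langle z^2\rangle\le\|z\|^2$, lower bounds for $\langle z^2\rangle$ are also lower bounds for the norm.

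For comparison we recall the main result of \cite[Sec.~3.2]{JHK}. It is not used below.

\begin{thm}\label{thm:known}
\textup{\cite{JHK}} Let $\|u^\ast\|_{H^\theta_{ul}}\le K$ with $K$ small, and let $\eps$ be small.
\begin{enumerate}
\item[(i)] For fixed $s>0$, $u(\eps^{1/2}s)=\eps^{1/2}(A\me^{ix}+c.c.)+O(\eps^{3/4})$, where $A$ solves a linearized Ginzburg-Landau equation.
\item[(ii)] If $\mu\equiv0$ and $0<v\le\rho/\sqrt{2\kappa_+}$, then $\|u(v)\|_{H^\theta_{ul}}\le C\exp(-\kappa_-(\rho^2-2\kappa_+v^2)/2\eps)$. The constants $\kappa_-<1<\kappa_+$ are close to $1$.
\end{enumerate}
\end{thm}

\section{Main Results}\label{sec:main}

\subsection{The buffer point}

Substituting $u=\sum_{n\ge1}\eps^nu_n(v,x)$ into \eqref{eq:sh} gives the recursion
\begin{equation}\label{eq:rec}
(\A-v)u_n=F_n,\qquad F_1=\mu,\qquad F_n=-\partial_vu_{n-1}-\sum_{i+j+k=n}u_iu_ju_k\quad(n\ge2).
\end{equation}
Each $u_n$ is a trigonometric polynomial whose coefficients are rational in $v$, with poles among the $\lambda_m$. The \textit{buffer point} $v_b$ is the smallest pole of any $u_n$, and $v_b=\infty$ if $\mu\equiv0$.

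For $\mu\not\equiv0$, let $p$ be the least $n$ for which $u_n$ has a pole at $v_b$. Then $F_p$ has no pole there. The projection $\beta$ of $F_p(v_b)$ onto the modes with $\lambda_m=v_b$ is therefore defined and non-zero. For example, if $\nu_1\ne0$, then $v_b=0$, $p=1$ and $\beta=\nu_1\me^{ix}+c.c.$

The buffer point can usually be read off from the symmetries of $\mu$. Let $\Sigma=\{m:\nu_m\ne0\}$ and $d=\gcd\Sigma$. Thus $\mu$ has minimal period $2\pi/d$, and $d=0$ if $\mu$ is constant. Call $\mu$ \textit{antisymmetric} if $-\mu(x)$ equals $\mu(\alpha+x)$ or $\mu(\alpha-x)$ for some $\alpha\in\R$. Set $\vs=\infty$ if $\mu\equiv0$, and otherwise
\[
\vs=\begin{cases}0,&d=1,\\ 1,&d\ne1\text{ and $\mu$ is not antisymmetric},\\ (d^2-1)^2,&d\ge2\text{ and $\mu$ is antisymmetric}.\end{cases}
\]
We call $\mu$ \textit{regular} if $v_b=\vs$.

\begin{proposition}\label{prop:sym}
Every source satisfies $v_b\ge\vs$. A source is regular in each of the following cases:
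\begin{enumerate}
\item[(a)] $\mu\equiv0$, or $\lambda_m=\vs$ for some $m\in\Sigma$.
\item[(b)] All $\nu_m$ are real and non-negative.
\item[(c)] The coefficients $(\nu_m)_{m\in\Sigma}$ lie outside a proper real algebraic set which depends only on $\Sigma$.
\end{enumerate}
\end{proposition}

For instance, the sources $\cos2x+\cos3x$, $1$, $1+\cos2x$ and $\cos2x$ have buffer points $0$, $1$, $1$ and $9$.

\subsection{Delay and exit}

The memory of the initial data is carried by one complex number. Let $\phi$ solve \eqref{eq:sh} with $\eps=0$ and $\phi|_{t=0}=u^\ast$, and define
\[
M(u^\ast)=\lim_{t\to\infty}\me^{\rho t}\langle\phi\,\me^{-ix}\rangle .
\]
Lemma \ref{lem:M} shows that the limit exists and that $M(u^\ast)=\langle u^\ast\me^{-ix}\rangle+O(\|u^\ast\|^3)$ for small data.

\begin{thm}\label{thm:main}
\textup{(Exit at $\min\{\rho,v_b\}$).} The following hold for every $\rho>0$ and every $\mu$.
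\begin{enumerate}
\item[(i)] For each $\gamma<v_b$ there are $C,\eps_0>0$ such that, for all $\eps\in(0,\eps_0)$ and all $u^\ast\in X$,
\[
\|u(v)\|\le C\Big(\eps\|\mu\|+\exp\Big(\frac{v^2-\rho^2}{2\eps}\Big)\Big),\qquad -\rho+\eps\le v\le\gamma .
\]
\item[(ii)] If $v_b<\rho$, then for every $v>v_b$
\[
\liminf_{\eps\to0}\ \inf_{u^\ast\in X}\ \langle u(v)^2\rangle>0 .
\]
\item[(iii)] Assume that $\rho<v_b$, or that $\rho=v_b$ and $\mu$ is regular. The set $\{M\ne0\}$ is open and dense in $X$. For each $u^\ast$ in this set and every $v\ge\rho$,
\[
\liminf_{\eps\to0}\ \langle u(v)^2\rangle>0 .
\]
\end{enumerate}
\end{thm}

If $\rho<v_b$, Assertion (i) gives $\|u(\rho-K\eps)\|\le C\me^{-K\rho}+o(1)$ for fixed $K>0$, while (iii) gives a pattern of size of order one at $v=\rho$. The onset is therefore hard and takes place in a window of width $O(\eps)$. Some condition on the data is needed in (iii), as the example $\mu\equiv0$, $u^\ast\equiv0$ shows.

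For $\mu\equiv0$, Assertion (i) is the optimal form of Theorem \ref{thm:known}(ii): the factors $2$ and $\kappa_\pm$ and the smallness assumption are all removed. Together with Proposition \ref{prop:sym}, it also shows that every source with $d\ne1$ has a delay of at least $\min\{\rho,1\}$. This disproves the conjecture in \cite{JHK} that breaking the symmetry $u\mapsto-u$ destroys the delay.

\subsection{Onset at the buffer point and exchange of stability}

Let $h(s)=\me^{s^2/2}\int_{-\infty}^s\me^{-r^2/2}\,dr$.

\begin{thm}\label{thm:inner}
\textup{(Onset at the buffer point).} Let $\mu$ be regular with $v_b<\rho$, and fix $s_0>0$ and $\alpha\in(1/4,1/2)$. At $v=v_b+\eps^{1/2}s$ we have
\[
u(v)=\sum_{n<p}\eps^nu_n(v)+\eps^{p-1/2}h(s)\big(\beta+o(1)\big)\quad\text{in }X,
\]
uniformly in $u^\ast\in X$ and in all $s\ge-s_0$ with $\eps^{p-1/2}h(s)\le\eps^\alpha$. For $|s|\le s_0$ the term $o(1)$ is $O(\eps^{1/2})$.
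\end{thm}

Thus the amplitude $\eps^\alpha$ is reached when $v-v_b\sim\sqrt{(2p-1-2\alpha)\,\eps\log(1/\eps)}$. Every source with $v_b=0$ is regular. So Theorems \ref{thm:main}(i) and \ref{thm:inner} give, for all $\mu$ and fixed $s$,
\begin{equation}\label{eq:mid}
u(\eps^{1/2}s)=\eps^{1/2}h(s)(\nu_1\me^{ix}+c.c.)+O(\eps).
\end{equation}
This sharpens Theorem \ref{thm:known}(i) and confirms the prediction in \cite{JHK} that the envelope is spatially constant.

\begin{thm}\label{thm:rolls}
\textup{(Transition to rolls).} For $0<v<1$ the equation $(\A-v)R+R^3=0$ has, up to translation, exactly one non-zero real $2\pi$-periodic solution $R_v=2\sqrt{v/3}\cos x+O(v^{3/2})$. For fixed $v$ with $\min\{\rho,v_b\}<v<1$,
\[
\min_{\varphi\in\R}\|u(v)-R_v(\cdot+\varphi)\|\to0\qquad(\eps\to0)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $v_b=0$ and $v<\rho$. The convergence is then uniform in $u^\ast\in X$.
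\item[(b)] $u^\ast$ is $2\pi$-periodic, and $v_b=0$ or $M(u^\ast)\ne0$.
\end{enumerate}
\end{thm}

Case (a) is the exchange of stability conjectured in \cite{JHK}. By Proposition \ref{prop:sym} it occurs whenever $\nu_1\ne0$, and for almost every source with a prescribed Fourier support and $d=1$.

\begin{remark}
By parabolic smoothing, see Lemma \ref{lem:apriori}(b), Theorem \ref{thm:main}(i) also holds in $C^k_b$ for every $k$ once $t\ge3$. It therefore holds in the norms $H^\theta_{ul}$ of Theorem \ref{thm:known}.
\end{remark}

\section{The formal slow manifold and proof of Proposition \ref{prop:sym}}\label{sec:formal}

The recursion \eqref{eq:rec} preserves the symmetries of $\mu$. Hence $u_n$ contains only frequencies in $d\mathbb Z$, and it has zero mean if $\mu$ is antisymmetric. Only modes with $\lambda_m\ge\vs$ occur, so $v_b\ge\vs$. Case (a) is read off from $u_1$.

For (b) and (c) let $\mu\not\equiv0$. Put $m_0=d$ if $d=1$, or if $d\ge2$ and all elements of $\Sigma$ are odd multiples of $d$. Otherwise put $m_0=0$. Then $\lambda_{m_0}\le\vs$, since $\mu(x+\pi/d)=-\mu(x)$ when all the multiples are odd. Moreover, $\lambda_m>\lambda_{m_0}$ whenever $m\ne\pm m_0$ is a sum of an odd number of elements of $\Sigma$.

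We claim that $m_0$ is such an odd sum. This is clear if $\Sigma=\{0\}$. Otherwise $d$ is a sum of elements of $\Sigma=-\Sigma$. If all elements are odd multiples of $d$, the number of terms is odd. If some element equals $2kd$, then subtracting $2k$ copies of the sum for $d$ from it represents $0$ as an odd sum. Adding this representation if necessary, we represent $d$ as an odd sum too.

Let $n_0$ be the least odd number of terms needed for $m_0$. The function $u_n$ is a combination of monomials $\nu_{m_1}\cdots\nu_{m_k}\me^{i(m_1+\cdots+m_k)x}$ with $m_j\in\Sigma$ and odd $k\le n$. The term $\partial_vu_{n-1}$ does not contribute to those with $k=n$. For $n<n_0$ all frequencies in $u_n$ satisfy $\lambda_m>\lambda_{m_0}$. By induction on odd $n<n_0$, every monomial of degree $n$ therefore occurs in $u_n|_{v=\lambda_{m_0}}$ with a coefficient of sign $(-1)^{(n-1)/2}$. Hence the $m_0$-th Fourier coefficient of $F_{n_0}(\lambda_{m_0})$ is
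\[
\pm\sum_{m_1+\cdots+m_{n_0}=m_0}c_{m_1\ldots m_{n_0}}\,\nu_{m_1}\cdots\nu_{m_{n_0}},\qquad c_{m_1\ldots m_{n_0}}>0 ,
\]
where all $m_j\in\Sigma$. If this is non-zero, then $u_{n_0}$ has a pole at $\lambda_{m_0}$, so $v_b\le\vs$. The polynomial is non-zero at positive coefficients, which proves both (b) and (c). \qed

\section{A distinguished solution via the Laplace transform}\label{sec:laplace}

\begin{proposition}\label{prop:U}
For small $\eps>0$ there is a real $2\pi$-periodic solution $U(v)$, $v\in\R$, of
\begin{equation}\label{eq:slow}
\eps\partial_vU=(v-\A)U-U^3+\eps\mu
\end{equation}
which contains no modes with $\lambda_m<\vs$ and has the following properties.
\begin{enumerate}
\item[(i)] For each $\gamma<v_b$ and $\eps<\eps_0(\gamma)$, $U$ extends holomorphically to $\re v<\gamma$, and $\|U(v)\|_W\le C\eps$ for $\re v\le\gamma$.
\item[(ii)] $U(v)=\sum_{n<k}\eps^nu_n(v)+O(\eps^k)$ in $W$, for each $k$ and each real $v<v_b$ different from all $\lambda_m$.
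\end{enumerate}
\end{proposition}

For $\mu\equiv0$ we take $U\equiv0$. The rest of this section gives the proof for $\mu\not\equiv0$.

\subsubsection*{Step I: A Volterra equation}

For $a\in\R$ let $Y_a=L^1((0,\infty),\me^{a\tau}d\tau;W)$, which is a Banach algebra under convolution in $\tau$. Suppose that $g\in Y_a$ is a mild solution of
\begin{equation}\label{eq:g}
\partial_\tau g=-(\A+\eps\tau)g-g*g*g,\qquad g(0)=\eps\mu .
\end{equation}
Then $U(v)=\int_0^\infty\me^{v\tau}g(\tau)\,d\tau$ is holomorphic for $\re v<a$ and bounded by $\|g\|_{Y_a}$ for $\re v\le a$. Integration by parts in each Fourier mode shows that it solves \eqref{eq:slow}. We continue $U$ to all larger real $v$ by the flow.

Locally integrable mild solutions of \eqref{eq:g} are continuous, and they are unique by Gr\"onwall's inequality. So $g$ does not depend on $a$, and for real $\eps$ it is real and has the symmetries of $\mu$. The same holds for $U$, which therefore contains no modes with $\lambda_m<\vs$. To prove (i) it suffices to show that $\|g\|_{Y_\gamma}\le C\eps$.

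We now allow $\eps$ to be complex. For $\re\eps\ge0$ the linear propagator of \eqref{eq:g} has norm at most $1$ on $W$. Hence, for each $a<0$, the contraction principle gives a solution with
\begin{equation}\label{eq:crude}
\|g\|_{Y_a}\le C|\eps|\qquad(\re\eps\ge0,\ |\eps|\text{ small}).
\end{equation}
It is continuous in $\eps$ and holomorphic for $\re\eps>0$. This proves (i) if $v_b=0$.

From now on let $v_b>0$. We may assume that $0<\gamma<v_b$ and that $[\gamma-3\kappa,\gamma+\kappa]$ contains no $\lambda_m$, for some $\kappa>0$. Let $P$ be the projection onto the finitely many modes with $\lambda_m<\gamma$.

\subsubsection*{Step II: A controlled problem}

For $f=\me^{\eps\tau^2/2}g$ the differential equation in \eqref{eq:g} becomes $\partial_\tau f=-\A f-N_\eps(f)$, where
\[
N_\eps(f)(\tau)=\int_{\tau_1+\tau_2+\tau_3=\tau}\me^{\eps Q}f(\tau_1)f(\tau_2)f(\tau_3)\,d\tau_1d\tau_2,\qquad Q=\tau_1\tau_2+\tau_2\tau_3+\tau_1\tau_3 ,
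\]
and all $\tau_j\ge0$. We integrate the modes in the range of $P$ backwards, using
\[
(\mathcal Kz)(\tau)=\int_0^\tau\me^{-(\tau-\tau')\A}(1-P)z(\tau')\,d\tau'-\int_\tau^\infty\me^{-(\tau-\tau')\A}Pz(\tau')\,d\tau' .
\]
For $T\in[1,\infty]$ consider
\begin{equation}\label{eq:fT}
f^T=\eps\,\me^{-\tau\A}(1-P)\mu-\mathcal K\big(1_{[0,T]}N_\eps(f^T)\big),\qquad \eps\in D_T:=\{|\eps|\le\eps_1,\ \re\eps\le\kappa/T\}.
\end{equation}
A solution has the initial value $f^T(0)=\eps\mu+S^T(\eps)$, with the control
\[
S^T(\eps)=\int_0^T\me^{\tau\A}PN_\eps(f^T)\,d\tau-\eps P\mu .
\]

For $a\in\{\gamma-\kappa,\gamma\}$ let $\|\cdot\|_{T,a}$ be the $L^1$ norm with weight
\[
\omega(\tau)=\exp\Big(a\tau-\frac{\kappa}{2T}\min\{\tau,T\}^2\Big),
\]
where $\omega=\me^{a\tau}$ if $T=\infty$. The logarithmic derivative of $\omega$ lies in $[\gamma-2\kappa,\gamma]$, at distance at least $\kappa$ from all $\lambda_m$. By Fubini's theorem, $\mathcal K$ has norm at most $1/\kappa$, and the first term in \eqref{eq:fT} has norm at most $|\eps|\|\mu\|_W/\kappa$. Since $\tau^2/2=Q+\sum\tau_j^2/2$, we also have
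\[
\omega(\tau)|\me^{\eps Q}|\le\omega(\tau_1)\omega(\tau_2)\omega(\tau_3)\qquad(\tau\le T,\ \eps\in D_T).
\]
So for $T'\le T$ and $\eps\in D_T$, the trilinear map defining $1_{[0,T']}N_\eps$ has norm at most $1$ in $\|\cdot\|_{T,a}$.

Choose $\eps_1$ small, independently of $T$. Then the equation for $f^{T'}$ is a contraction with constant $1/2$ on a ball of radius $C|\eps|$ in each of these norms. Its fixed point is the limit of the Picard iterates starting from $0$, so it does not depend on the norm. For finite $T$, the functions $f^T\in Y_{\gamma-2\kappa}$ and $S^T$ are bounded uniformly in $T$, and they are holomorphic in the interior of $D_T$. For $T=\infty$ we have
\begin{equation}\label{eq:finf}
\|f^\infty\|_{Y_\gamma}\le C|\eps|\qquad(\eps\in D_\infty).
\end{equation}

\subsubsection*{Step III: Gevrey estimates}

Let $T<T'\le\infty$ and $\eps\in D_{T'}$. The contraction property gives
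\[
\|f^{T'}-f^T\|_{T',\gamma-\kappa}\le\frac2\kappa\big\|1_{(T,T']}N_\eps(f^{T'})\big\|_{T',\gamma-\kappa}\le\frac2\kappa\me^{-\kappa T}\|f^{T'}\|_{T',\gamma}^3 .
\]
The weights dominate $\me^{(\gamma-2\kappa)\tau}$, and hence $\me^{\lambda_m\tau}$ for the modes in the range of $P$. Therefore
\[
\|f^{T'}-f^T\|_{Y_{\gamma-2\kappa}}+\|S^{T'}-S^T\|_W\le C\me^{-\kappa T}.
\]
Let $H=\{|\eps|\le\eps_1/2,\ \re\eps\le0\}$. For large $T$, the disc of radius $\kappa/(T+1)$ about any point of $H$ lies in $D_{T+1}$. Cauchy's inequalities bound the $n$-th $\eps$-derivatives of $f^{T+1}-f^T$ and $S^{T+1}-S^T$ on $H$ by $Cn!\,\me^{-\kappa T}((T+1)/\kappa)^n$. Summing over integers $T$, we find that $f^\infty$ and $S:=S^\infty$ are holomorphic inside $H$ and $C^\infty$ up to its boundary, with values in $Y_{\gamma-2\kappa}$ and $W$. Moreover,
\begin{equation}\label{eq:gevrey}
\sup_H\|\partial_\eps^nS\|_W\le C^{n+1}(n!)^2 .
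\end{equation}

\subsubsection*{Step IV: The control vanishes}

Let $\sum_{n\ge1}S_n\eps^n$ be the Taylor series of $S$ at $0$. The function $\me^{-\eps\tau^2/2}f^\infty$ solves \eqref{eq:g} with $\eps\mu$ replaced by $\eps\mu+S(\eps)$. Its Taylor coefficients in $\eps$ are finite sums of those of $f^\infty$ multiplied by powers of $\tau$, so they lie in $Y_a$ for all $a<\gamma-2\kappa$. Their Laplace transforms $\tilde u_n$ are thus holomorphic for $\re v<\gamma-2\kappa$. They satisfy \eqref{eq:rec} with $S_n$ added to $F_n$.

Suppose that $S_n$ is the first non-zero coefficient. Then $\tilde u_n-u_n=(\A-v)^{-1}S_n$ has a pole at some $\lambda_m<\gamma-3\kappa$. This is impossible, because $u_n$ has no pole below $v_b$. So all $S_n$ vanish.

By \eqref{eq:gevrey} and Taylor's formula, $\|S(\eps)\|_W\le C^{n+1}n!\,|\eps|^n$ for all $n$. Optimising over $n$ gives $\|S(\eps)\|_W\le C\me^{-c/|\eps|}$ on $H$. The function $\log\|S\|_W$ is subharmonic and bounded above, and its integral over the diameter of $H$ diverges to $-\infty$ at $\eps=0$. Harmonic measure on the diameter has a positive density near $0$. It follows that $S\equiv0$ on $H$.

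\subsubsection*{Step V: Return to positive $\eps$}

For small imaginary $\eps$, Step IV and uniqueness give $g=\me^{-\eps\tau^2/2}f^\infty$, and the exponential has modulus one. Hence $\|g\|_{Y_\gamma}\le C|\eps|$ by \eqref{eq:finf}. For integers $k\ge0$ consider the subharmonic function
\[
\eps\mapsto\log\|g/\eps\|_{L^1((k,k+1);W)}
\]
on a small fixed half-disc in $\re\eps\ge0$. By \eqref{eq:crude} with $a=-1$, it is at most $C+k$ throughout. It is at most $C-\gamma k$ on the diameter, apart from the point $0$. Seen from a point $\eps>0$, the semicircle has harmonic measure at most $C\eps$. The two-constants theorem gives
\[
\|g\|_{L^1((k,k+1);W)}\le C\eps\,\me^{-(\gamma-C\eps)k}.
\]
Thus $\|g\|_{Y_{\gamma'}}\le C\eps$ for each $\gamma'<\gamma$ and small $\eps>0$. Since $\gamma$ can be taken arbitrarily close to $v_b$, this proves (i).

To prove (ii), put $U_k=\sum_{n<k}\eps^nu_n$ and $w=U-U_k$. By \eqref{eq:rec},
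\begin{equation}\label{eq:w}
\eps\partial_vw=(v-\A)w-Vw+\eps^kF_k(v)+O(\eps^{k+1}),\qquad V=U^2+UU_k+U_k^2 ,
\end{equation}
uniformly on compact sets free of poles of $u_1,\ldots,u_{k-1}$. Suppose that $w=O(\eps^k)$ on a complex disc in $\re v<v_b$ which avoids all $\lambda_m$. For $k=1$ this is (i). Cauchy's inequality gives $\partial_vw=O(\eps^k)$ on a smaller disc, and there \eqref{eq:w} yields $w=\eps^ku_k+O(\eps^{k+1})$. Assertion (ii) follows by induction. \qed

\section{Dynamics near the buffer point and proof of Theorem \ref{thm:inner}}\label{sec:inner}

Let $\mu\not\equiv0$. Write $s=(v-v_b)/\eps^{1/2}$ and $s_\pm=\max\{\pm s,0\}$, and let $s_j$ be the value of $s$ at $v=v_j$. The function $h$ is increasing and comparable to $\me^{s_+^2/2}/(1+s_-)$. It satisfies
\begin{equation}\label{eq:h}
\int_{-\infty}^s\me^{(s^2-r^2)/2}h(r)\,dr=1+sh(s)=h'(s)\le C(1+s_+)h(s).
\end{equation}
Set $\iota=0$ if $\mu$ is regular and $\iota=1$ otherwise.

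\begin{lemma}\label{lem:inner}
Fix $\alpha>1/4$ and put $v_1=v_b-1/2$. Suppose that $\|U\|_W\le\theta$ on $[v_1,v_2]$, where $\eps\le\theta\le\eps^\alpha$ and $s_2\le\log(1/\eps)$. Then, for small $\eps$ and $v\in[v_1,v_2]$,
\[
\big\|U-U_p-\eps^{p-1/2}h(s)\beta\big\|_W\le C\Big(\eps^p\me^{s_+^2/2}+\theta^2\eps^{p-1}(1+s_+)h(s)+\iota\,\me^{-(v_2-v)/4\eps}\Big).
\]
\end{lemma}

\begin{proof}
Let $w=U-U_p$. Equation \eqref{eq:w} with $k=p$ holds on $[v_1,v_2]$, with $\|V\|_W\le C\theta^2$. By Proposition \ref{prop:U}(ii), $w(v_1)=O(\eps^p)$. Define
\[
\Omega(v)=\eps^{p-1/2}h(s)+\iota\,\me^{-(v_2-v)/4\eps},\qquad B=\sup_{[v_1,v_2]}\|w\|_W/\Omega .
\]
By \eqref{eq:h}, $0\le\eps\partial_v\Omega\le\Omega/4$. We also have $\eps^p\me^{s_+^2/2}\le C\Omega$, since $s\ge s_1=-1/(2\eps^{1/2})$. Let $\Pi_-$, $\Pi_0$ and $\Pi_+$ project onto the modes with $\lambda_m<v_b$, $\lambda_m=v_b$ and $\lambda_m>v_b$.

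The modes in $\Pi_+$ decay forwards in $t$ at rate at least $1/2$. Integrating from $v_1$ gives
\[
\|\Pi_+w\|_W\le C\eps^p+C\theta^2B\Omega .
\]
If $\mu$ is regular, then $\Pi_-w=0$. Otherwise these modes decay backwards at rate at least $1/2$, while $\Omega$ grows at rate at most $1/4$. Integrating from $v_2$ gives
\[
\|\Pi_-w\|_W\le C\iota\,\me^{-(v_2-v)/2\eps}+C\eps^p+C\theta^2B\Omega .
\]
For the critical modes,
\[
\Pi_0w=\me^{(s^2-s_1^2)/2}\Pi_0w(v_1)+\eps^{-1/2}\int_{s_1}^s\me^{(s^2-r^2)/2}\Big(\eps^p\beta+O\big(\eps^{p+1/2}|r|+\eps^{p+1}\big)-\Pi_0(Vw)\Big)dr .
\]
The terms not involving $V$ add up to $\eps^{p-1/2}h(s)\beta+O(\eps^p\me^{s_+^2/2})$. We bound the remaining term by \eqref{eq:h} and by
\[
\int_{s_1}^s\me^{(s^2-r^2)/2}\,\me^{-(s_2-r)/4\sqrt\eps}\,dr\le8\eps^{1/2}\me^{-(s_2-s)/4\sqrt\eps},
\]
which holds because the exponent increases in $r$ at rate at least $1/(8\eps^{1/2})$. That term is thus at most
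\[
CB\theta^2\big(\eps^{p-1}(1+s_+)h(s)+\iota\,\me^{-(v_2-v)/4\eps}\big).
\]
Altogether $B\le C+C\theta^2\eps^{-1/2}\log(1/\eps)\,B$. Since $\alpha>1/4$, this gives $B\le C$ for small $\eps$. Substituting this into the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Here $\iota=0$. Take $\theta=\eps^{\alpha'}$ with $1/4<\alpha'<\alpha$, and consider the range of $s\ge s_1$ with $\eps^{p-1/2}h(s)\le\eps^\alpha$. As long as $\|U\|_W\le\theta$, Lemma \ref{lem:inner} gives
\begin{equation}\label{eq:Ureg}
\|U\|_W\le C\eps+C\eps^{p-1/2}h(s)\le C\eps^\alpha<\theta .
\end{equation}
By continuity the lemma applies on the whole range. For $s\ge-s_0$ its error is $o(\eps^{p-1/2}h(s))$. For $s\le s_0$, \eqref{eq:Ureg} allows us to apply it again with $\theta=C\eps^{1/2}$, and the error becomes $O(\eps^p)$.

Finally, Lemma \ref{lem:apriori}(c) with $\eta=\eps^{1/2}$ gives, for all $u^\ast\in X$,
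\begin{equation}\label{eq:sync}
\|u(v)-U(v)\|\le C\eps^{-1/4}\Theta\qquad(t\ge1).
\end{equation}
This is exponentially small near $v_b$, because $0\le v_b<\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Memory of the initial data}

\begin{lemma}\label{lem:upper}
Let $\gamma>-\rho$. Suppose that $\sup\|U\|$ and $\int\|U\|^2dt$, taken over $-\rho\le v\le\gamma$, tend to $0$ with $\eps$. Then $\|u-U\|\le C\Theta$ for small $\eps$, $t\ge1$ and $v\le\gamma$. Likewise $\|\phi\|\le C\me^{-\rho t}$ for $t\ge1$.
\end{lemma}

\begin{proof}
The difference $w=u-U$ solves $\dot w=(v-\A)w-Vw$ with $\|V\|\le3\|w\|^2+5\|U\|^2$. Duhamel's formula from $t=1$, Lemmas \ref{lem:kernel} and \ref{lem:apriori}(a), and Gr\"onwall's inequality give
\begin{equation}\label{eq:gron}
\|w\|\le C_1\Theta\exp\Big(C_1\int_1^t\|w\|^2\,dt'\Big).
\end{equation}
While $v\le-\rho/2$ we have $\Theta\le\me^{-3\rho t/4}$. Lemma \ref{lem:apriori}(c) with a small fixed $\eta$ then gives $\|w\|\le C\me^{-\rho t/2}$. So this range contributes at most a constant $C_2$ to the integral in \eqref{eq:gron}. For $\eps=0$ and $U=0$ it is the whole range, which proves the bound for $\phi$.

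For $|v|\le\rho/2$ the factor $\Theta$ is exponentially small, and for $v\ge\rho/2$ we have $\partial_t\Theta^2\ge\rho\Theta^2$. Hence
\begin{equation}\label{eq:intTheta}
\int_{\rho/2\eps}^t\Theta^2\,dt'\le\Theta(t)^2/\rho+o(1).
\end{equation}
Put $C_3=C_1\me^{C_1(C_2+1)}$, and choose $\delta\in(0,1)$ with $8C_3^2\delta^2\le\rho$. As long as $\|w\|\le2C_3\Theta$ and $\Theta\le\delta$, the range $v\ge-\rho/2$ contributes at most $1$ to the integral in \eqref{eq:gron}, so that $\|w\|\le C_3\Theta$. By continuity this bound persists until $\Theta$ rises to $\delta$. After that the claim follows from Lemma \ref{lem:apriori}(a).
\end{proof}

Proposition \ref{prop:U}(i) verifies the hypothesis of Lemma \ref{lem:upper} for each $\gamma<v_b$. This proves Assertion (i) of Theorem \ref{thm:main}. If $\mu\not\equiv0$ is regular, the hypothesis also holds for $\gamma=v_b$. Indeed, \eqref{eq:Ureg} and $h\in L^2(-\infty,0)$ give $\int\|U\|^2dt=O(\eps^{1/2})$.

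\begin{lemma}\label{lem:M}
The functional $M:X\to\mathbb C$ is well defined and real analytic, and $M(u^\ast)=\langle u^\ast\me^{-ix}\rangle+O(\|u^\ast\|^3)$ near $0$. Under the assumptions of Theorem \ref{thm:main}(iii), for fixed $u^\ast$ and uniformly in $0\le v\le\rho$,
\[
\big|\Theta^{-1}\langle(u-U)\me^{-ix}\rangle-M(u^\ast)\big|\le C\Theta^2+o(1).
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\langle\me^{-ix}\A z\rangle=0$ for $z\in C_b^4$. Hence
\[
M(u^\ast)=\langle u^\ast\me^{-ix}\rangle-\int_0^\infty\me^{\rho t}\langle\phi^3\me^{-ix}\rangle\,dt ,
\]
and the integral converges by Lemma \ref{lem:upper}. For small $u^\ast$, Lemma \ref{lem:kernel} and the implicit function theorem show that $\phi$ depends analytically on $u^\ast$ in the norm $\sup_t\me^{\rho t}\|\phi\|$. This gives analyticity and the expansion near $0$. For general data we use $M(u^\ast)=\me^{\rho T}M(\phi|_{t=T})$ with $T$ large. The time-$T$ map is analytic because the nonlinearity is polynomial.

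Let $a(t)=\Theta^{-1}\langle(u-U)\me^{-ix}\rangle$. By Lemma \ref{lem:upper} with $\gamma=\rho$, we have $|\dot a|\le C(\Theta^2+\|U\|^2)$ for $t\ge1$. By \eqref{eq:intTheta}, for fixed $T\ge1$ and $0\le v\le\rho$,
\[
|a(t)-a(T)|\le C\me^{-3\rho T/2}+C\Theta(t)^2+o(1).
\]
As $\eps\to0$, continuous dependence on $[0,T]$ gives $a(T)\to\me^{\rho T}\langle\phi|_{t=T}\,\me^{-ix}\rangle$. Now let $T\to\infty$.
\end{proof}

Since $M$ is analytic and not identically zero, the set $\{M\ne0\}$ is open and dense.

\subsection{An energy estimate}

For a solution $u$ define
\[
y=\langle u^2\rangle,\qquad G=-E_v(u)+\eps\langle\mu u\rangle,\qquad E_v(u)=\Big\langle\frac12\big((1+\partial_x^2)u\big)^2-\frac v2u^2+\frac14u^4\Big\rangle .
\]
For $t>0$, integration by parts gives
\begin{equation}\label{eq:energy}
\dot G=\langle\dot u^2\rangle+\frac\eps2y,\qquad \dot y=4G-\langle u^4\rangle-2\eps\langle\mu u\rangle,\qquad G\le\frac v2y+\eps\|\mu\|y^{1/2}.
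\end{equation}

\begin{lemma}\label{lem:noreturn}
Suppose that $y(v')<y_0\le y(v'')$, where $-\rho<v'<v''$ and $y_0^{3/2}\ge4\eps\|\mu\|$. Then $G(v)\ge y_0^2/8$ for all $v\ge v''$.
\end{lemma}

\begin{proof}
At the first time after $v'$ at which $y=y_0$, we have $\dot y\ge0$. Since $\langle u^4\rangle\ge y^2$, \eqref{eq:energy} gives $4G\ge y_0^2-2\eps\|\mu\|y_0^{1/2}\ge y_0^2/2$ at that time. The claim follows because $G$ is non-decreasing.
\end{proof}

If $y_0$ is independent of $\eps$, the last inequality in \eqref{eq:energy} then gives $\liminf_{\eps\to0}y(v)\ge y_0^2/(4v)$ for fixed positive $v\ge v''$. By Assertion (i), $y(-\rho/2)\to0$ uniformly in $u^\ast$. For (ii) and (iii) it therefore suffices to show that $y$ reaches a fixed positive level in time.

\subsection{Exit from the trivial state}

\begin{proof}[Proof of Assertion (iii)]
Let $M=M(u^\ast)\ne0$. Choose $\delta\in(0,1)$ with $C\delta^2\le|M|/4$, where $C$ is the constant in Lemma \ref{lem:M}. At the point $v''\in(0,\rho)$ where $\Theta=\delta$, that lemma and $U\to0$ give
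\[
y\ge|\langle u\,\me^{-ix}\rangle|^2\ge\delta^2|M|^2/4
\]
for small $\eps$. Now apply Lemma \ref{lem:noreturn}.
\end{proof}

\begin{proof}[Proof of Assertion (ii)]
Fix $\sigma\in(0,1/2)$ with $v_b+\sigma<\min\{v,\rho\}$. We first let $y$ and $G$ refer to the solution $U$. As $U$ is periodic, Lemma \ref{lem:apriori}(b) gives
\begin{equation}\label{eq:Wy}
\|U(t)\|_W\le C\|U(t)\|_{C^1_b}\le C\big(y(t-1)^{1/2}+\eps\big).
\end{equation}

Let $s_2=1+\sqrt{2p\log(1/\eps)}$, and suppose that $\|U\|_W\le\eps^{3/10}$ on $[v_1,v_2]$. At $s=s_2-1$ we have $\eps^{p-1/2}h(s)\ge c\eps^{-1/2}$, and the error in Lemma \ref{lem:inner} is of smaller order. This is a contradiction. Hence $\|U\|_W>\eps^{3/10}$ somewhere, and by Proposition \ref{prop:U}(i) this happens at a point $v_b+o(1)$.

By \eqref{eq:Wy}, $y$ rises from $O(\eps^2)$ to $y_0=c\eps^{3/5}$. Since $y_0^{3/2}\gg\eps$, Lemma \ref{lem:noreturn} gives
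\[
G\ge c\eps^{6/5}\qquad\text{on }J=[v_b+\sigma/2,\,v_b+\sigma].
\]
The interval $J$ has distance at least $\sigma/2$ from all $\lambda_m$. Suppose that $\|U\|^2\le\sigma/4$ throughout $J$. Then \eqref{eq:slow} and Parseval's identity give
\[
\langle\dot U^2\rangle^{1/2}\ge\frac\sigma4\,y^{1/2}-\eps\|\mu\|\qquad\text{on }J.
\]
By \eqref{eq:energy}, $G\le C(y+\eps^2)$, so $y\ge cG\gg\eps^2$ and $\dot G\ge cG$ on $J$. Crossing $J$ takes time $\sigma/2\eps$, so $G$ becomes exponentially large. This contradicts Lemma \ref{lem:apriori}(a).

Hence $\|U\|^2>\sigma/4$ somewhere in $J$. By \eqref{eq:Wy}, $\langle U^2\rangle\ge c$ at some $v''\in[v_b,v_b+\sigma]$, with $c$ independent of $\eps$. By \eqref{eq:sync}, $\langle u(v'')^2\rangle\ge c/2$ for small $\eps$ and all $u^\ast\in X$. Lemma \ref{lem:noreturn} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:rolls}}\label{sec:rolls}

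\subsubsection*{Step I: Uniqueness of the roll}

Let $0<v<1$ and let $R$ be a real $2\pi$-periodic steady state. Testing the equation with $R$ gives $\langle R^4\rangle\le v\langle R^2\rangle$, so $\langle R^2\rangle\le v$. After a translation, $R=r\cos x+\Pi R$, where $\Pi$ removes the modes $m=\pm1$, $r\ge0$ and $q:=r^2\le2$. On the range of $\Pi$ we have $\A-v\ge1-v>0$, and the cube is monotone. So the $\Pi$-component of the equation determines $\Pi R$ uniquely from $r$. In particular, $r=0$ forces $R=0$.

For $0\le q\le2$ consider
\[
\zeta=-q(\A-v)^{-1}\Pi(\cos x+\zeta)^3
\]
in the closed real subspace of $W$ spanned by $\cos3x,\cos5x,\ldots$. There $(\A-v)^{-1}$ has norm at most $1/63$. The right-hand side maps the ball $\|\zeta\|_W\le0.04$ into itself, with Lipschitz constant at most $6(1.04)^2/63<0.104$. Its fixed point satisfies $\|\partial_q\zeta\|_W\le(1.04)^3/(63\cdot0.896)<0.02$. By uniqueness, $R=r(\cos x+\zeta)$.

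The remaining equation is
\[
v=\Gamma(q):=2q\langle(\cos x+\zeta)^3\cos x\rangle .
\]
Using $2|\langle z\cos x\rangle|\le\|z\|_W$, we obtain
\[
\Gamma(0)=0,\qquad \Gamma(2)\ge2\big(\tfrac34-0.125\big)>1,\qquad \Gamma'\ge\tfrac34-0.125-6(1.04)^2(0.02)>0 .
\]
So there is exactly one root, and $q=4v/3+O(v^2)$. This defines $R_v$.

The functional $E_v$ is coercive and weakly lower semicontinuous on periodic $H^2$ functions, and its minimum is negative. Its minimisers are non-zero steady states, so they are exactly the translates of $R_v$.

\subsubsection*{Step II: Convergence}

By \eqref{eq:sync}, case (a) reduces to the solution $U$. In both cases we may thus assume that $u$ is periodic. Section \ref{sec:proof} shows that $G\ge c>0$ on a fixed neighbourhood of $v$, where $c$ may depend on $u^\ast$ in case (b).

Since $G$ is bounded for $t\ge1$, \eqref{eq:energy} provides $v_\eps\in[v-\eps^{1/2},v]$ at which $\langle\dot u^2\rangle\le C\eps^{1/2}$. By Lemma \ref{lem:apriori}(a), the families $u(v_\eps)$ and $u(v)$ are precompact in $C^4$. Every limit point of $u(v_\eps)$ is a steady state with $E_v\le-c$, hence a translate of $R_v$. Therefore $G(v_\eps)\to-\min E_v$. As $G(v)\ge G(v_\eps)$, every limit point of $u(v)$ minimises $E_v$, and so it is a translate of $R_v$. \qed

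\section{Summary}\label{sec:summary}

The slow passage in \eqref{eq:sh} is a competition between the memory of the initial data, which ends the delay at $v=\rho$, and the source, which ends it at $v=v_b$. Theorem \ref{thm:main} shows that the smaller value prevails. Theorems \ref{thm:inner} and \ref{thm:rolls} describe the onset and the rolls which follow it.

Two questions remain open. First, we know no source which is not regular, but we have not proved that none exists. In particular, the statement that minimal period $2\pi$ implies $v_b=0$ is proved only in the cases of Proposition \ref{prop:sym}. Theorem \ref{thm:main} would still apply to an exceptional source, except that it gives no exit result at the single value $\rho=v_b$. Second, when $\rho\le v_b$ we do not determine the exit of data with $M(u^\ast)=0$, nor the shape of the pattern produced by non-periodic data. For localised data, an onset along a memory curve of the kind computed in \cite{GKV,AGGHS} is to be expected.

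\appendix

\section{Technical estimates}\label{app}

We write $\|z\|_{L^q_{ul}}=\sup_{x_0}\|z\|_{L^q(x_0,x_0+1)}$.

\begin{lemma}\label{lem:kernel}
We have $\|\me^{-t\A}z\|\le C\|z\|$ for all $t\ge0$. For $0<t\le1$,
\[
\|\me^{-t\A}z\|\le Ct^{-1/4}\|z\|_{L^1_{ul}},\qquad \|\partial_x\me^{-t\A}z\|\le Ct^{-1/4}\|z\| .
\]
\end{lemma}

\begin{proof}
The semigroup is convolution with a kernel $k_t$, where $\hat k_t(\xi)=\me^{-t(1-\xi^2)^2}$. For $t\le1$ the functions $\hat k_t(t^{-1/4}\xi)=\me^{-(\sqrt t-\xi^2)^2}$ are bounded in the Schwartz class. So $|\partial_x^jk_t(x)|\le Ct^{-(1+j)/4}(1+t^{-1/4}|x|)^{-2}$ for $j=0,1$, which gives all three bounds. For $t\ge1$ we have $\|\hat k_t\|_{L^2}^2\le Ct^{-1/2}$ and $\|\partial_\xi\hat k_t\|_{L^2}^2\le Ct^{1/2}$. Carlson's inequality $\|k\|_{L^1}^2\le C\|k\|_{L^2}\|xk\|_{L^2}$ then gives $\|k_t\|_{L^1}\le C$.
\end{proof}

\begin{lemma}\label{lem:weight}
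Let $0<\eta\le1$ and $\psi=\me^{-\chi}$, where $\chi=\sqrt{1+\eta^2(x-x_0)^2}$. For real $w\in C^4_b$,
\[
\int\psi^2w\,\A w\,dx\ge-34\eta^2\int\psi^2w^2\,dx .
\]
\end{lemma}

\begin{proof}
Write $\psi(1+\partial_x^2)\psi^{-1}=B_++B_-$, where $B_+=1+\partial_x^2+(\chi')^2$ is symmetric and $B_-=2\chi'\partial_x+\chi''$ is antisymmetric. With $z=\psi w$, the left-hand side equals $\|B_+z\|_2^2-\|B_-z\|_2^2$. Since $|\chi'|\le\eta$ and $|\chi''|\le\eta^2$,
\[
\|B_-z\|_2^2\le8\eta^2\|z'\|_2^2+2\eta^4\|z\|_2^2,\qquad \|z'\|_2^2\le2\|z\|_2^2+\|z\|_2\|B_+z\|_2 .
\]
Completing the square in $\|B_+z\|_2$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $0\le\eps\le1$. For each $u^\ast\in X$, \eqref{eq:sh} has a unique global solution, which is smooth for $t>0$. Let $u$ and $\tilde u$ be solutions and let $k\ge0$. On any bounded range of $v$, with constants independent of the data:
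\begin{enumerate}
\item[(a)] $\|u(t)\|_{C^k_b}\le C$ for $t\ge1$.
\item[(b)] For $t\ge2$,
\[
\|u(t)\|_{C^k_b}\le C\big(\|u(t-1)\|_{L^2_{ul}}+\eps\|\mu\|\big),\qquad \|(u-\tilde u)(t)\|_{C^k_b}\le C\|(u-\tilde u)(t-1)\|_{L^2_{ul}} .
\]
\item[(c)] $\|(u-\tilde u)(t)\|\le C\eta^{-1/2}\me^{34\eta^2t}\,\Theta$ for $t\ge1$ and $0<\eta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local existence, uniqueness and smoothness follow from Lemma \ref{lem:kernel} by the contraction principle. Take $\eta=1$ and $Z=\int\psi^2u^2\,dx$. Lemma \ref{lem:weight} and $\int\psi^2u^4\,dx\ge cZ^2$ give $\dot Z\le C-cZ^2$, uniformly in $x_0$. Hence $\|u\|_{L^2_{ul}}$ stays bounded, and $\|u\|^2_{L^2_{ul}}\le C(1+1/t)$ independently of the data.

We have $\|u^3\|_{L^1_{ul}}\le\|u\|_{L^2_{ul}}^2\|u\|$. So for $0<t-t_0\le1$, Duhamel's formula gives
\[
\|u(t)\|\le C(t-t_0)^{-1/4}\|u(t_0)\|_{L^2_{ul}}+C\int_{t_0}^t(t-t')^{-1/4}\big(1+\|u\|^2_{L^2_{ul}}\big)\|u\|\,dt'+C\eps\|\mu\| .
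\]
This inequality is linear in $\|u\|$. The Gr\"onwall lemma with weakly singular kernel \cite[Sec.~7.1]{H} excludes blow-up, and it gives (a) and the first bound in (b) for $k=0$.

The difference $w=u-\tilde u$ solves $\dot w=(v-\A)w-Vw$, where $V=u^2+u\tilde u+\tilde u^2$ is non-negative and bounded by (a). The same argument gives the second bound in (b) for $k=0$. For $k\ge1$, differentiate the equations in $x$ and apply the last estimate of Lemma \ref{lem:kernel} on successive subintervals.

Finally, $V\ge0$ and Lemma \ref{lem:weight} give $\partial_t\|\psi w\|_2^2\le2(v+34\eta^2)\|\psi w\|_2^2$. At $t=1$ we have $\|\psi w\|_2\le C\eta^{-1/2}$ by (a). Taking the supremum over $x_0$ proves (c) with the $L^2_{ul}$ norm on the left. The stated bound follows from (b) for $t\ge2$ and from (a) for $1\le t\le2$.
\end{proof}

\end{document}
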